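\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{question}{Question}

\title{\large A Short Proof of the Radial Variation Theorem\\ for Bloch Functions on the Unit Ball of $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
M\"uller and Riegler showed that every harmonic Bloch function $b$ on the unit ball of $\mathbb{R}^d$ has a radius $[0,x]$ with
\begin{equation*}
\int_{[0,x]} |\nabla b(\zeta)|e^{b(\zeta)}\,d|\zeta| < \infty.
\end{equation*}
We give a short, self-contained proof. A Neumann series produces a positive harmonic weight $h$, and Green's formula is applied to $e^bh$. We use no Lipschitz domains, no stopping times and no earlier result on radial variation. The same argument bounds Jones' area integral for positive harmonic functions.
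\end{abstract}

\section{Introduction}

Jones and M\"uller \cite{JM} proved Anderson's conjecture: for a conformal map $\varphi$ of the unit disc, $\varphi''$ is integrable along some radius. They showed more generally that $|\nabla b|e^b$ is integrable along some radius whenever $b$ is a Bloch function; the conjecture is the case $b=\log|\varphi'|$. Their argument rests on Bourgain's theorem \cite{Bou1,Bou2} that a positive harmonic function on the disc has finite variation along some radius. Mozolyako and Havin \cite{MH} extended Bourgain's theorem to $C^2$ domains in $\mathbb{R}^d$. The version for Lipschitz domains was worked out in \cite{MR2,FMR}, and its proof was recently simplified by Fromherz \cite{Fro}. By applying the Lipschitz version on a sequence of stopping time domains, M\"uller and Riegler \cite{MR} obtained the following theorem. The purpose of this paper is to prove it directly.

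\begin{theorem}\label{Bloch}
For every Bloch function $b$ on the unit ball $B$ of $\mathbb{R}^d$ there exists $x\in\partial B$ with
\begin{equation*}
\int_0^1 |\nabla b(rx)|e^{b(rx)}\,dr < \infty.
\end{equation*}
\end{theorem}

\paragraph*{Remarks}
The proof bounds the integral by $Ce^{b(0)+C\|b\|}$, where $\|b\|$ is the Bloch semi-norm and $C$ depends only on $d$.

Two ideas come from earlier work. Following Bourgain, we find $x$ by averaging against a probability measure that is biased towards the directions in which the function decreases. Following Mozolyako and Havin, we create the bias by differentiating the Poisson kernel in the direction of the gradient. The differences are these.
\begin{enumerate}
\item In \cite{MH,MR2,FMR,Fro} the measure is a limit of products of perturbed kernels, built scale by scale. Here its Poisson integral $h$ solves one linear equation. A single inequality, (\ref{contraction}), gives the existence of $h$, its positivity, and all the estimates for it that we need.
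\item In \cite{JM,MR} the function $b$ is made positive by passing to subdomains and adding constants, and the resulting segments are then moved onto one radius. We work with the positive function $e^b$ on the whole ball. It is not harmonic, but for small $\|b\|$ the error is a small multiple of the integral being estimated.
\item Apart from the divergence theorem and the formula for the hyperbolic distance, we need only the mean value property and the Poisson representation on the ball.
\end{enumerate}

The method also gives, in a few lines, the second theorem of \cite{MR}. That theorem was conjectured by Jones, and it implies that a positive harmonic function has a radius of finite variation.

\begin{theorem}\label{area}
There is a constant $c=c(d)$ such that every positive harmonic function $u$ on $B$ satisfies
\begin{equation*}
\int_B |\nabla u(w)|p(w,\theta)\,dA(w)<c\,u(0)
\end{equation*}
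for some $\theta\in\partial B$. Here $p$ is the Poisson kernel and $dA$ is Lebesgue measure.
\end{theorem}

Theorems \ref{Bloch} and \ref{area} are proved in Sections \ref{sec3} and \ref{sec4}. In Section \ref{sec5}, which is not needed for either proof, we use the same weight to compare the values of a Bloch function with its variation.

\section{Preliminaries}

All functions are real-valued, $d\geq2$, and $C$ denotes constants depending only on $d$. We write $S=\partial B$ and let $\sigma$ be the normalized surface measure on $S$. On $B$ we use the probability measure $\mu$ defined by
\begin{equation*}
\int F\,d\mu=\int_0^1\int_S F(r\xi)\,d\sigma(\xi)\,dr .
\end{equation*}
By polar coordinates, $dA\leq C\,d\mu$.

\paragraph*{Hyperbolic distance:}
For $z,w\in\overline B$ put $[z,w]=(1-2z\cdot w+|z|^2|w|^2)^{1/2}$. This expression is symmetric, and
\begin{equation}\label{bracket}
1-|z||w|\leq[z,w]\leq2,\qquad [z,s\xi]=|sz-\xi|\quad(0\leq s\leq1,\ \xi\in S).
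\end{equation}
Let $\rho$ be the distance on $B$ given by the metric $2|dz|/(1-|z|^2)$. Then
\begin{equation}\label{cosh}
e^{\rho(z,w)/2}\leq2\cosh\frac{\rho(z,w)}2=\frac{2[z,w]}{\sqrt{(1-|z|^2)(1-|w|^2)}}.
\end{equation}
See \cite{Ahl}.

\paragraph*{Bloch functions:}
These are the harmonic functions $b$ on $B$ with $\|b\|=\sup_{z\in B}(1-|z|)|\nabla b(z)|<\infty$. Integration along a geodesic gives $|b(z)-b(w)|\leq\|b\|\rho(z,w)$. For $0<t<1$ the dilate $b_t(z)=b(tz)$ is harmonic near $\overline B$ and satisfies $\|b_t\|\leq\|b\|$.

\paragraph*{Poisson kernel:}
We normalize it as $p(z,\xi)=(1-|z|^2)|z-\xi|^{-d}$, so that $u(z)=\int_Sp(z,\xi)u(\xi)\,d\sigma(\xi)$ for $u$ harmonic near $\overline B$. By Herglotz' theorem, every positive harmonic function $h$ on $B$ with $h(0)=1$ equals $\int_Sp(\cdot,\xi)\,d\nu(\xi)$ for a probability measure $\nu$ on $S$. The extended Poisson kernel is
\begin{equation*}
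K(z,w)=\frac{1-|z|^2|w|^2}{[z,w]^d}.
\end{equation*}
Since $K(z,s\xi)=p(sz,\xi)$, the function $K(\cdot,w)$ is harmonic near $\overline B$ for each $w\in B$. Moreover $K(0,w)=1$, and $K(\xi,w)=p(w,\xi)$ for $\xi\in S$. See \cite[Chapters 1, 6 and 8]{ABR}.

\paragraph*{A kernel estimate:}
We need one estimate of Forelli--Rudin type (compare \cite{FR}). The Poisson formula for $u=1$ gives $\int_S[z,s\xi]^{-d}\,d\sigma(\xi)=(1-s^2|z|^2)^{-1}$. Hence, by (\ref{cosh}) and the substitution $s=\sin\phi$,
\begin{equation}\label{FRest}
\int\frac{e^{\rho(z,w)/2}}{[z,w]^{d+1}}\,d\mu(w)
\leq\frac2{\sqrt{1-|z|^2}}\int_0^1\frac{ds}{\sqrt{1-s^2}\,(1-s^2|z|^2)}
=\frac\pi{1-|z|^2}.
\end{equation}
By (\ref{bracket}) and symmetry, the first partial derivatives of $[z,w]$ are bounded by $1$. As $[z,w]^2$ is a polynomial, the second ones are bounded by $C/[z,w]$. Since also $1-|z|^2|w|^2\leq2[z,w]$, the product rule gives $|\nabla_z\nabla_wK(z,w)|\leq C[z,w]^{-d-1}$ in the operator norm. So there is $\kappa=\kappa(d)\geq1$ with
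\begin{equation}\label{kernel}
(1-|z|)\int|\nabla_z\nabla_wK(z,w)|\,e^{\rho(z,w)/2}\,d\mu(w)\leq\kappa\qquad(z\in B).
\end{equation}

\paragraph*{Green's formula:}
For $F\in C^2(B)$ the divergence theorem gives
\begin{equation*}
\frac d{dt}\int_SF(t\xi)\,d\sigma(\xi)=\int_{|z|<t}(|z|/t)^{d-1}\Delta F(z)\,d\mu(z).
\end{equation*}
Put $\gamma(z)=\int_{|z|}^1(|z|/t)^{d-1}dt$, so that $0\leq\gamma(z)\leq1-|z|$. If $F\geq0$ and $\gamma\Delta F\in L^1(\mu)$, then integration over $0<t<1$ yields
\begin{equation}\label{Green}
F(0)+\int\gamma\,\Delta F\,d\mu=\lim_{t\to1}\int_SF(t\xi)\,d\sigma(\xi)\geq0 .
\end{equation}
The equality in (\ref{Green}) does not require $F\geq0$.

\section{Proof of Theorem 1}\label{sec3}

We fix the constants
\begin{equation*}
\varepsilon=\frac1{8\kappa},\qquad\delta=\frac\varepsilon6,
\end{equation*}
and proceed in four steps.
\begin{enumerate}
\item We construct a positive harmonic weight $h$.
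\item We bound $\int|\nabla b|e^bh\,d\mu$ when $\|b\|\leq\delta$.
\item We pass from this integral to a radius.
\item We remove the restriction on $\|b\|$.
\end{enumerate}
In the first two steps $b$ is harmonic near $\overline B$.

\paragraph*{Construction of the weight:}
Let $v=\nabla b/|\nabla b|$, with $v=0$ where $\nabla b=0$, and put
\begin{equation*}
k(z,w)=v(w)\cdot\nabla_wK(z,w).
\end{equation*}
For each $w\in B$ the function $k(\cdot,w)$ is harmonic near $\overline B$ and vanishes at $0$. Also $|\nabla_zk|\leq|\nabla_z\nabla_wK|$.

\begin{lemma}\label{weight}
There is a positive harmonic function $h$ on $B$ with $h(0)=1$ such that, for all $z,w\in B$,
\begin{gather}
h(z)=1-\varepsilon\int k(z,\zeta)h(\zeta)\,d\mu(\zeta),\label{equation}\\
h(w)\leq2e^{\rho(z,w)/4}h(z),\qquad(1-|z|)|\nabla h(z)|\leq\tfrac14h(z).\label{slow}
\end{gather}
\end{lemma}

\begin{proof}
For $z\in B$ define
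\begin{equation*}
\|g\|_z=\sup_{w\in B}|g(w)|e^{-\rho(z,w)/4}.
\end{equation*}
The triangle inequality gives $\|g\|_\zeta\leq e^{\rho(z,\zeta)/4}\|g\|_z$, so these norms are equivalent. Let $X$ be the Banach space of harmonic functions on $B$ for which they are finite. Each $g\in X$ is $O((1-|w|)^{-1/4})$, hence $\mu$-integrable. The kernel $k$ and its $z$-derivatives are bounded as long as $z$ stays in a compact subset of $B$. Therefore
\begin{equation*}
Tg(z)=\int k(z,w)g(w)\,d\mu(w)
\end{equation*}
may be differentiated under the integral sign. It is harmonic, $Tg(0)=0$, and by (\ref{kernel})
\begin{equation}\label{gradT}
(1-|\zeta|)|\nabla Tg(\zeta)|\leq\kappa\|g\|_\zeta\leq\kappa e^{\rho(z,\zeta)/4}\|g\|_z .
\end{equation}
We integrate along the geodesic from $z$ to $w$. With $t=\rho(z,\zeta)$ we have $|d\zeta|\leq(1-|\zeta|)\,dt$, so $|Tg(w)-Tg(z)|\leq4\kappa e^{\rho(z,w)/4}\|g\|_z$. By the choice of $\varepsilon$, this says that
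\begin{equation}\label{contraction}
\varepsilon\|Tg-Tg(z)\|_z\leq\tfrac12\|g\|_z\qquad(g\in X,\ z\in B).
\end{equation}

First take $z=0$. Then (\ref{contraction}) shows that $\varepsilon T$ has norm at most $1/2$ on $(X,\|\cdot\|_0)$. Thus $h=\sum_{n\geq0}(-\varepsilon T)^n1$ belongs to $X$, solves (\ref{equation}), and has $h(0)=1$.

Now let $z$ be arbitrary. Since $h-h(z)=-\varepsilon(Th-Th(z))$, inequality (\ref{contraction}) gives $\|h\|_z\leq|h(z)|+\frac12\|h\|_z$. Hence
\begin{equation*}
0<\|h\|_z\leq2|h(z)|.
\end{equation*}
So $h$ has no zeros, and as $h(0)=1$ it is positive. The last display is then the first inequality in (\ref{slow}). The second follows from (\ref{gradT}), because $\varepsilon\kappa\|h\|_z\leq h(z)/4$.
\end{proof}

\paragraph*{Estimate of the weighted integral:}
By the mean value property $\int h\,d\mu=1$, and so by (\ref{slow}) the function $\gamma|\nabla h|$ is $\mu$-integrable too. The next lemma says that, on average, $\nabla h$ points against $\nabla b$. It requires no bound on $\|b\|$.

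\begin{lemma}\label{drift}
Let $f$ be a bounded positive function on $B$ such that $|\log f(z)-\log f(w)|\leq\delta\rho(z,w)$ for all $z,w\in B$. Put $I=\int|\nabla b|fh\,d\mu$. Then
\begin{equation*}
2\int\gamma f\,\nabla b\cdot\nabla h\,d\mu\leq-4\delta I .
\end{equation*}
\end{lemma}

\begin{proof}
Note that $I<\infty$. The equality in (\ref{Green}) for $F=b\,k(\cdot,w)$, followed by the differentiated Poisson formula, gives
\begin{equation}\label{reproduce}
2\int\gamma(z)\nabla b(z)\cdot\nabla_zk(z,w)\,d\mu(z)
=v(w)\cdot\int_Sb(\xi)\nabla_wp(w,\xi)\,d\sigma(\xi)=|\nabla b(w)|.
\end{equation}
By (\ref{equation}),
\begin{equation*}
2\int\gamma f\,\nabla b\cdot\nabla h\,d\mu
=-2\varepsilon\iint f(z)\,\gamma(z)\nabla b(z)\cdot\nabla_zk(z,w)\,h(w)\,d\mu(w)\,d\mu(z).
\end{equation*}
By (\ref{kernel}) and (\ref{slow}) the double integral converges absolutely, and it still does with any bounded factor in place of $f(z)$. If we replace $f(z)$ by $f(w)$, then by (\ref{reproduce}) the right-hand side becomes $-\varepsilon I=-6\delta I$.

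It remains to bound the error made in this replacement. Since $4\delta\leq1$, convexity gives $e^{\delta\rho}-1\leq4\delta e^{\rho/4}$. Together with (\ref{slow}) this yields
\begin{equation*}
|f(w)-f(z)|\,h(w)\leq8\delta\,e^{\rho(z,w)/2}f(z)h(z).
\end{equation*}
Integrating first in $w$, and using (\ref{kernel}) and $\gamma(z)\leq1-|z|$, we see that the error is at most $2\varepsilon\cdot8\delta\cdot\kappa I=2\delta I$.
\end{proof}

Suppose now that $\|b\|\leq\delta$. Then Lemma \ref{drift} applies to $f=e^b$. We have
\begin{equation*}
\Delta(fh)=|\nabla b|^2fh+2f\,\nabla b\cdot\nabla h
\qquad\text{and}\qquad\gamma|\nabla b|\leq\delta .
\end{equation*}
So (\ref{Green}), applied to the positive function $fh$, gives $0\leq e^{b(0)}+\delta I-4\delta I$. That is,
\begin{equation}\label{weighted}
\int|\nabla b|e^bh\,d\mu\leq\frac{e^{b(0)}}{3\delta}.
\end{equation}

\paragraph*{Selection of a radius:}
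By Herglotz' theorem $h$ is an average of the functions $p(\cdot,x)$, $x\in S$. Hence (\ref{weighted}) and Tonelli's theorem provide $x\in S$ with
\begin{equation}\label{point}
\int|\nabla b(w)|e^{b(w)}p(w,x)\,d\mu(w)\leq\frac{e^{b(0)}}{3\delta}.
\end{equation}
Such a point exists for every Bloch function with $\|b\|\leq\delta$, whether or not it extends beyond $\overline B$. Indeed, choose points $x_t$ for the dilates $b_t$, let $t\to1$ along a sequence for which $x_t$ converges, and apply Fatou's lemma.

The integral in (\ref{point}) dominates the integral along $[0,x]$, by the following standard observation. Let $B_z$ be the Euclidean ball with center $z$ and radius $(1-|z|)/2$.

\begin{lemma}\label{radius}
Let $F\geq0$ be continuous on $B$, with $F(z)\leq M(1-|z|)^{-d}\int_{B_z}F\,dA$ for all $z\in B$. Then for every $x\in S$
\begin{equation*}
\int_0^1F(tx)\,dt\leq CM\int F(w)p(w,x)\,d\mu(w).
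\end{equation*}
\end{lemma}

\begin{proof}
If $w\in B_{tx}$, then
\begin{equation}\label{geometry}
\tfrac12(1-t)\leq1-|w|\leq|w-x|\leq\tfrac32(1-t).
\end{equation}
For fixed $w$, the set of such $t\in[0,1)$ therefore has length at most $2(1-|w|)$, and on it $(1-t)^{-d}\leq C|w-x|^{-d}$. So the integral of $(1-t)^{-d}$ over this set is at most $Cp(w,x)$. Now use Tonelli's theorem and $dA\leq C\,d\mu$.
\end{proof}

The vector $\nabla b(z)$ is the mean of $\nabla b$ over $B_z$, and $|b-b(z)|\leq\|b\|$ on $B_z$. So for $\|b\|\leq\delta$ the lemma applies to $F=|\nabla b|e^b$ with $M=C$, and (\ref{point}) gives
\begin{equation}\label{small}
\int_0^1|\nabla b(rx)|e^{b(rx)}\,dr\leq C_0e^{b(0)},\qquad C_0=C_0(d).
\end{equation}

\paragraph*{Arbitrary Bloch functions:}
Given any Bloch function $b$, put $N=1+\|b\|/\delta$ and let $x$ be the point that (\ref{small}) provides for $b/N$. The function $f=e^{b/N}$ then satisfies $\int_0^1|\nabla f(rx)|\,dr\leq C_0f(0)$. In particular $f\leq(1+C_0)f(0)$ on $[0,x)$. Since $|\nabla b|e^b=Nf^{N-1}|\nabla f|$, we conclude that
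\begin{equation*}
\int_0^1|\nabla b(rx)|e^{b(rx)}\,dr\leq N(1+C_0)^Ne^{b(0)}<\infty .
\end{equation*}
This proves Theorem \ref{Bloch}.\qed

\section{Proof of Theorem 2}\label{sec4}

Assume first that $u$ is harmonic near $\overline B$, and let $h$ be the weight of Lemma \ref{weight} for $b=u$. We apply (\ref{Green}) to $uh$, and Lemma \ref{drift} with $f=1$:
\begin{equation*}
0\leq u(0)+2\int\gamma\,\nabla u\cdot\nabla h\,d\mu\leq u(0)-4\delta\int|\nabla u|h\,d\mu .
\end{equation*}
Herglotz' theorem now gives $\theta\in S$ with $\int|\nabla u(w)|p(w,\theta)\,d\mu(w)\leq u(0)/(4\delta)$. As after (\ref{point}), dilation and Fatou's lemma extend this to every positive harmonic $u$ on $B$. Since $dA\leq C\,d\mu$, the theorem follows.\qed

\section{Discussion and a Related Question}\label{sec5}

\paragraph*{The dyadic model:}
Let $(m_n)$ be a dyadic martingale, and let $s_j$ be the sign of $m_j-m_{j-1}$. The Riesz products $h_n=\prod_{j\leq n}(1-\varepsilon s_j)$ satisfy
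\begin{equation*}
h_n=1-\varepsilon\sum_{j\leq n}s_jh_{j-1},\qquad
\mathbb{E}(m_nh_n)=m_0-\varepsilon\sum_{j\leq n}\mathbb{E}\bigl(|m_j-m_{j-1}|\,h_{j-1}\bigr).
\end{equation*}
The constructions in \cite{MH,Fro} are analogues of the product. Equation (\ref{equation}) is the analogue of the linear recursion.

\paragraph*{Values and variation:}
In \cite{JM,MR} the values of $b$ along the selected radius are also compared with its variation. Lemma \ref{drift} gives the following form of this comparison, if we add a smoothed variation to the exponent of $f$.

\begin{theorem}\label{compare}
There are constants $c,C>0$, depending only on $d$, such that every Bloch function $b$ on $B$ has a point $x\in S$ with
\begin{equation*}
b(rx)\leq b(0)+C\|b\|-c\int_0^r|\nabla b(tx)|\,dt\qquad(0\leq r<1).
\end{equation*}
\end{theorem}

If the variation along $[0,x)$ is infinite, then for $r$ near $1$ the term $C\|b\|$ can be dropped at the cost of halving $c$. This is the form stated in the introduction of \cite{MR}.

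\begin{proof}
By homogeneity it suffices to treat $b(0)=0$ and $\|b\|\leq\delta/2$, with $C$ in place of $C\|b\|$. We may also assume that $b$ is harmonic near $\overline B$: for each fixed $r$, the inequality passes to the limit along a sequence of dilates whose points $x$ converge. Put
\begin{equation*}
V(z)=\int\frac{(1-|w|)^2|\nabla b(w)|}{[z,w]^{d+1}}\,d\mu(w),\qquad
H(z)=\int\frac{(1-|w|)|\nabla b(w)|}{[z,w]^{d+1}}\,d\mu(w).
\end{equation*}
Then $V(0)\leq1$, and $V$ is bounded because $\int_S[z,s\xi]^{-d-1}d\sigma(\xi)\leq(1-s)^{-2}$. By (\ref{FRest}) we have $(1-|z|)H(z)\leq\pi\|b\|$. Differentiating $V$ and using $[z,w]\geq\max(1-|z|,1-|w|)$, we get
\begin{equation}\label{derV}
|\nabla V(z)|+(1-|z|)|\Delta V(z)|\leq C_1H(z),\qquad C_1=C_1(d).
\end{equation}
If $x\in S$, $t\leq r$ and $w\in B_{tx}$, then (\ref{geometry}) gives $[rx,w]=|rw-x|\leq\frac52(1-t)$, and hence $(1-t)^{-d}\leq C(1-|w|)[rx,w]^{-d-1}$. The proof of Lemma \ref{radius} therefore shows that
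\begin{equation}\label{varV}
\int_0^r|\nabla b(tx)|\,dt\leq CV(rx).
\end{equation}

Let $\eta=\delta/(2\pi C_1)$ and $f=e^{b+\eta V}$. Then $f$ is bounded, $f(0)\leq C$, and $(1-|z|)|\nabla\log f(z)|\leq\delta$. So Lemma \ref{drift} applies to $f$; let $I$ be as in that lemma. From $f(z)h(z)\leq2e^{\rho(z,w)/2}f(w)h(w)$, and (\ref{FRest}) with $z$ and $w$ interchanged, we obtain
\begin{equation}\label{Hint}
\eta C_1\int Hfh\,d\mu\leq2\pi\eta C_1I=\delta I .
\end{equation}
Next,
\begin{equation*}
\Delta(fh)-2f\,\nabla b\cdot\nabla h=\bigl(|\nabla\log f|^2+\eta\Delta V\bigr)fh+2\eta f\,\nabla V\cdot\nabla h .
\end{equation*}
By (\ref{slow}), (\ref{derV}) and $\delta\leq1/2$, the right-hand side multiplied by $\gamma$ has absolute value at most $(\delta|\nabla b|+\eta C_1H)fh$. Thus (\ref{Green}), (\ref{Hint}) and Lemma \ref{drift} give $0\leq f(0)+2\delta I-4\delta I$, and so $I\leq C$.

Consequently $F=(|\nabla b|+\eta C_1H)f$ satisfies $|\nabla f|\leq F$ and $\int Fh\,d\mu\leq C$. By Herglotz' theorem there is $x\in S$ with $\int F(w)p(w,x)\,d\mu(w)\leq C$. On each ball $B_z$ the functions $f$ and $[\,\cdot\,,w]$, and hence $H$, vary by at most a factor $C$. So Lemma \ref{radius} applies to $F$ and gives $\int_0^1|\nabla f(rx)|\,dr\leq C$. It follows that $b+\eta V=\log f\leq C$ on $[0,x)$, and (\ref{varV}) completes the proof.
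\end{proof}

\paragraph*{Other domains:}
The papers \cite{MH,FMR,Fro} treat more general domains, and they estimate the Hausdorff dimension of the set of good boundary points. We have not addressed either matter. Our proof uses the explicit kernel $K$ to obtain (\ref{kernel}), which suggests the following.

\begin{question}
On a Lipschitz domain, is there a kernel that satisfies analogues of (\ref{kernel}) and (\ref{reproduce}), with a small multiple of the quasihyperbolic distance in place of $\rho/2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ahl} L. V. Ahlfors, \emph{M\"obius transformations in several dimensions}, School of Mathematics, University of Minnesota, 1981.

\bibitem{ABR} S. Axler, P. Bourdon and W. Ramey, \emph{Harmonic function theory}, 2nd ed., Graduate Texts in Mathematics 137, Springer, New York, 2001.

\bibitem{Bou1} J. Bourgain, On the radial variation of bounded analytic functions on the disc, \emph{Duke Math. J.} 69 (1993), 671--682.

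\bibitem{Bou2} J. Bourgain, Boundedness of variation of convolution of measures, \emph{Math. Notes} 54 (1993), 995--1001.

\bibitem{FR} F. Forelli and W. Rudin, Projections on spaces of holomorphic functions in balls, \emph{Indiana Univ. Math. J.} 24 (1974), 593--602.

\bibitem{Fro} J. Fromherz, Variational estimates for nonnegative harmonic functions, arXiv:2607.26663 (2026).

\bibitem{FMR} J. Fromherz, P. F. X. M\"uller and K. Riegler, Bounding radial variation of positive harmonic functions on Lipschitz domains, arXiv:2501.18273 (2025).

\bibitem{JM} P. W. Jones and P. F. X. M\"uller, Radial variation of Bloch functions, \emph{Math. Res. Lett.} 4 (1997), 395--400.

\bibitem{MH} P. Mozolyako and V. P. Havin, Boundedness of variation of a positive harmonic function along the normals to the boundary, \emph{St. Petersburg Math. J.} 28 (2017), 345--375.

\bibitem{MR} P. F. X. M\"uller and K. Riegler, Radial variation of Bloch functions on the unit ball of $\mathbb{R}^d$, \emph{Ark. Mat.} 58 (2020), 161--178; arXiv:1812.01513.

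\bibitem{MR2} P. F. X. M\"uller and K. Riegler, Radial variation of positive harmonic functions on Lipschitz domains, arXiv:2003.07176 (2020).

\end{thebibliography}

\end{document}
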